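\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\U}{\Upsilon}
\newcommand{\vp}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A short proof of the freezing threshold\\ for random boolean constraint satisfaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molloy and Restrepo located the freezing threshold for a family of random boolean constraint satisfaction problems that contains NAE-SAT and hypergraph 2-colouring. We give a short, self-contained proof of their theorem. We study the map that sends a set of variables to the set of variables whose values it forces. Its effect on one fixed set is an easy calculation, and a relabelling symmetry extends that calculation to its iterates and to all of its fixed points. This replaces both the analysis of the peeling process and the enumeration of flippable sets.

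We also prove the transfer from the planted model directly, without a sharp threshold theorem. One constant in the original statement needs correcting when the constraints do not all have the same number of satisfying assignments.
\end{abstract}

\section{Introduction}

Statistical physics predicts that the solutions of a random constraint satisfaction problem (CSP) split into well separated clusters long before the problem becomes unsatisfiable \cite{kmrsz}. Beyond a further density, the \emph{freezing threshold}, a linear number of variables should be constant on the cluster of a typical solution \cite{sem}. Molloy and Restrepo \cite{mr} determined this threshold rigorously for a family of boolean models. Our purpose is to prove their theorem more simply. As in \cite{mr}, freezing is defined without reference to clusters.

\begin{definition}
An \emph{$\ell$-path} is a sequence of solutions in which consecutive terms differ on at most $\ell$ variables. A variable is \emph{$\ell$-frozen} with respect to a solution $\s$ if it is constant along every $\ell$-path that starts at $\s$.
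\end{definition}

Section~\ref{scsp} defines the random instance $C(\U,n,M)$ of a model $\U$, the five properties that we assume, and the constants $r_f(\U)$, $r_p(\U)$ and $\la(\U,r)$. The abbreviation w.h.p.\ means with probability $1-o(1)$ as $n\to\infty$.

\begin{theorem}\label{mt}
Let $\U$ be a non-trivial, feasible, symmetric, balance-dominated and 1-essential CSP-model, and let $0<r<r_p(\U)$. Then $C(\U,n,M=rn)$ is w.h.p.\ satisfiable, and the following hold with respect to a uniformly random solution $\s$.
\begin{enumerate}
\item[(a)] If $r>r_f(\U)$, then there is a constant $0<\beta<1$ such that w.h.p.
\begin{enumerate}
\item[(i)] the number of $\beta n$-frozen variables is $\la(\U,r)n+o(n)$;
\item[(ii)] the number of variables that are not $1$-frozen is $(1-\la(\U,r))n+o(n)$.
\end{enumerate}
\item[(b)] If $r<r_f(\U)$, then w.h.p.\ the number of $1$-frozen variables is $o(n)$.
\end{enumerate}
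\end{theorem}

This is the main theorem of \cite{mr}, with one correction. Both $r_f$ and $\la$ are expressed through a constant $\xi(\U)$. The value printed in \cite{mr} is right when all constraints of the model have equally many satisfying assignments, as in $k$-NAE-SAT and hypergraph 2-colouring. Otherwise it has to be changed; see the remark that closes Section~\ref{scsp}.

\subsection{The approach}

In \cite{mr}, the size of a subformula called the *-core is found by a local analysis with a degree truncation, followed by a subcritical exploration. Its variables are shown to be frozen by three further arguments, which treat weakly flippable sets, cyclic sets and closures. All of this is done in a planted model. The passage back to random solutions rests on a sharp threshold result from \cite{mrt}.

We replace the work in the planted model by the study of one map. Let $N(A)$ be the set of variables that are forced, by a single constraint, once the variables of $A$ are held at their planted values. For a \emph{fixed} set $A$ of density $y$, the density of $N(A)$ is concentrated around an explicit value $f(y)$. We need the same estimate for sets that depend on the formula. We get it from the fact that the non-essential variables of the constraints can be relabelled without changing the distribution. This shows that the iterates of $N$ follow $f$, even after a small arbitrary set is deleted. It also shows that the density of every fixed point of $N$ is nearly a fixed point of $f$. These two facts give the size of the *-core and show that it is frozen.

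For the transfer we add the constraints one at a time and track the number of solutions. The only outside tools in the paper are two classical inequalities, those of McDiarmid and of Loomis and Whitney.

\subsection{Related work}

The *-core was used to prove freezing by Achlioptas and Ricci-Tersenghi \cite{art}. The transfer from a planted model is due to Achlioptas and Coja-Oghlan \cite{ac}, and was extended by Montanari, Restrepo and Tetali \cite{mrt}, whose Fourier form of the second moment we use. Molloy \cite{mol} found the freezing threshold for graph colouring, and Ayre and Greenhill \cite{ag} treated hypergraph colouring. Cooley, Lee and Ravelomanana \cite{clr} give a general analysis of peeling processes by way of subcritical branching. Coja-Oghlan, Kapetanopoulos and M\"uller \cite{ckm} prove much stronger planting results for a class of random CSPs.

We keep the overall plan of \cite{mr}, and Section~\ref{sunfrozen} is their argument with the details filled in. Our other ingredients have the following antecedents.
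\begin{itemize}
\item Labelling vertices in the order in which a process reaches them is a form of the constructions of Sellke \cite{sel} and Scalia-Tomba \cite{st}; see also \cite{jltv}.
\item Computing the mean number of fixed points from the one-step map is a known device for random boolean networks; see Marcus, Turner, Bunin and Derrida \cite{mtbd}.
\item The induction on constraints in Appendix~\ref{atransfer} follows the scheme of Perkins and Xu \cite{px} for the symmetric perceptron. In our sparse setting one must also show that no single constraint destroys most of the solutions, and this is where we use the Loomis--Whitney inequality. Comparisons between constraints on $k-1$ and on $k$ variables play a related role in recent proofs that satisfiability thresholds exist; see Zakharov \cite{zak} and the work of Carenini and of OpenAI discussed there.
\end{itemize}

\section{CSP models}\label{scsp}

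A \emph{CSP-model} $\U=(\Phi,p)$ is a set $\Phi$ of functions $\vp:\{-1,1\}^k\to\{0,1\}$ with a probability distribution $p$ whose support is $\Phi$. We write $\ex_\vp$ for an average with respect to $p$. Let $V$ be a set of $n$ variables. The instance $F=C(\U,n,M)$ has $M$ independent constraints. Each consists of a function $\vp$ drawn from $p$ and an independent uniform tuple $v\in V^k$. An assignment $\s\in\{-1,1\}^V$ satisfies the constraint if $\vp$ equals $1$ on the \emph{pattern} $\s_v=(\s(v_1),\dots,\s(v_k))$.

We allow a tuple to repeat a variable. For $M=rn$, the probability that no tuple does so is bounded away from zero. Hence Theorem~\ref{mt} also holds if repetitions are forbidden.

Let $S_\vp=\vp^{-1}(1)$, $I_\vp=\vp^{-1}(0)$ and $u_\vp=|I_\vp|/2^k$. A position $i$ is \emph{essential} in a pattern of $S_\vp$ if changing coordinate $i$ gives a pattern of $I_\vp$.

\begin{definition}
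The model $\U$ is
\begin{itemize}
\item \emph{non-trivial} if each of the two constant patterns violates some $\vp\in\Phi$;
\item \emph{feasible} if no $I_\vp$ contains two patterns that differ in exactly one coordinate;
\item \emph{symmetric} if $\vp(y)=\vp(-y)$ for all $\vp\in\Phi$ and all $y$;
\item \emph{balance-dominated} if $\ex_\vp u_\vp(b)\ge\ex_\vp u_\vp$ for all $b\in[-1,1]$, where $u_\vp(b)$ is the probability that $\vp$ is violated by $k$ independent signs of mean $b$;
\item \emph{1-essential} if no pattern of any $S_\vp$ has two essential positions.
\end{itemize}
\end{definition}

From now on $\U$ has all five properties.

\begin{observation}\label{obs}
Exactly $k|I_\vp|$ patterns of $S_\vp$ have an essential position, and in half of them that position has the value $+1$. Moreover $u_\vp/(1-u_\vp)\le1/k$, $k\ge3$ and $u_\vp\le1/4$.
\end{observation}

\begin{proof}
These patterns arise by changing one coordinate of a member of $I_\vp$. Every such change gives a member of $S_\vp$ by feasibility, and no two give the same one because $\U$ is 1-essential. Symmetry splits them evenly. Thus $k|I_\vp|\le|S_\vp|$. Some $I_\vp$ contains both constant patterns. This contradicts feasibility if $k=1$, and gives a pattern with two essential positions if $k=2$.
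\end{proof}

For a function $\chi$ on $\{-1,1\}^k$ and $Q\subseteq[k]$, let $\chi_Q=2^{-k}\sum_y\chi(y)\prod_{i\in Q}y_i$. If $\chi$ is symmetric, then $\chi_Q=0$ for odd $|Q|$. Put
\[
p_\vp(\theta)=\sum_{Q\subseteq[k]}\Bigl(\frac{\vp_Q}{\vp_\emptyset}\Bigr)^2\theta^{|Q|},
\qquad
h(\theta)=\frac{1+\theta}2\ln(1+\theta)+\frac{1-\theta}2\ln(1-\theta),
\]
\[
\alpha_k=\inf_{x>0}\frac{x}{(1-e^{-x})^{k-1}},
\qquad
\xi(\U)=k\,\ex_\vp\frac{|I_\vp|}{|S_\vp|}.
\]
The two thresholds are
\[
r_p(\U)=\inf_{0<\theta<1}\frac{h(\theta)}{\ex_\vp\ln p_\vp(\theta)},
\qquad
r_f(\U)=\frac{\alpha_k}{\xi(\U)}.
\]
Finally, put $\alpha=\xi(\U)r$ and
\[
f(y)=1-e^{-\alpha y^{k-1}},
\]
and let $\la=\la(\U,r)$ be the largest fixed point of $f$ in $[0,1]$. As $f$ is continuous and increasing, the iterates $f^t(1)$ decrease to $\la$.

\begin{observation}\label{obsf}
If $r<r_f$ then $\la=0$. If $r>r_f$ then there is $y_0\in(0,\la)$ such that $f(y)>y$ on $[y_0,\la)$.
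\end{observation}

\begin{proof}
Let $g(x)=x/(1-e^{-x})^{k-1}$. For $y=1-e^{-x}\in(0,1)$, the sign of $f(y)-y$ is that of $\alpha-g(x)$. This gives the first claim. The sign of $g'(x)$ is that of $(e^x-1)/x-(k-1)$, which is strictly increasing, and $g\to\infty$ at $0$ and at $\infty$. So for $\alpha>\alpha_k$ the equation $g(x)=\alpha$ has exactly two roots, and $g<\alpha$ between them. The larger root corresponds to $\la$.
\end{proof}

\noindent\textbf{Remark.} The constants above are those of \cite{mr}, except that $\xi(\U)$ is given there as $k\,\ex_\vp|I_\vp|/\ex_\vp|S_\vp|$. The two values agree if $|S_\vp|$ is constant on $\Phi$. Otherwise ours is strictly larger, by Jensen's inequality, so every model that meets the hypothesis $r_f<r_p$ of \cite{mr} meets it here too. The discrepancy arises because the planted model of \cite{mr} picks $\vp$ with probability proportional to $p(\vp)|S_\vp|$, whereas $\vp$ has frequency $p(\vp)$ in $C(\U,n,M)$.

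To see that the change is needed, mix the 2-colouring constraint with the constant function $1$, each with probability $\frac12$. This just halves the density, so it must halve $\xi$, from $2k/(2^k-2)$ to $k/(2^k-2)$. Our formula gives this value, while the other gives $k/(2^k-1)$.

\section{The planted model}\label{splant}

Throughout the proof we condition on the functions $\vp_1,\dots,\vp_M$ of the constraints. W.h.p.\ each $\vp$ occurs $p(\vp)rn$ times, up to an error of at most $n^{2/3}$. We fix any such sequence, and all estimates are uniform in this choice. So $F$ is now a uniformly random list of $M$ tuples.

The \emph{bias} of an assignment $\s$ is $b(\s)=\frac1n\sum_x\s(x)$. Call $\s$ \emph{nearly balanced} if $|b(\s)|\le n^{-1/8}$.

\begin{definition}
The \emph{planted model} $P_\s$ is the uniform distribution on the set of instances $F$ that $\s$ satisfies.
\end{definition}

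We prove the following in Appendix~\ref{atransfer}.

\begin{lemma}\label{ltransfer}
Let $r<r_p$. Let $\mathcal E$ be a property of pairs $(F,\s)$ that fails with probability $e^{-\Omega(n)}$ in $P_\s$, uniformly over nearly balanced $\s$. Then w.h.p.\ $C(\U,n,rn)$ is satisfiable and, together with a uniformly random solution, has $\mathcal E$.
\end{lemma}

\section{The *-core}\label{score}

Fix an instance $F$ and a solution $\s$. The essential position of a constraint, if it has one, is the essential position of its pattern under $\s$.

\begin{definition}
For $A\subseteq V$, let $N(A)=N_F(A)$ be the set of variables that occupy the essential position of some constraint whose other $k-1$ positions are all occupied by members of $A$.
\end{definition}

The map $N$ is monotone, and
\begin{equation}\label{eforce}
\text{every solution that agrees with $\s$ on $A$ also agrees with $\s$ on $N(A)$.}
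\end{equation}
For $D\subseteq V$, define
\[
K_0(D)=V\setminus D,\qquad K_{t+1}(D)=N(K_t(D))\setminus D.
\]
By monotonicity these sets decrease with $t$. Write $K_t=K_t(\emptyset)$ and $K=\bigcap_tK_t$, so that $N(K)=K$. The set $K$ is the variable set of the \emph{*-core} of \cite{art,mr}.

The next lemma is all that we need from the planted model. It is proved in Appendix~\ref{acore}. Note that $\gamma$ does not depend on $\e$.

\begin{lemma}\label{lcore}
Let $r\ne r_f$. There is $\gamma\in(0,1)$ such that for every $\e>0$ there is a constant $T$ for which the following hold with probability $1-e^{-\Omega(n)}$ in $P_\s$, uniformly over nearly balanced $\s$.
\begin{enumerate}
\item[(a)] $|K_T|\le(\la+\e)n$.
\item[(b)] If $r>r_f$, then every $U\subseteq K$ with $N(U)\subseteq U$ and $|K\setminus U|\le\gamma n$ has $|U|\ge(\la-\e)n$.
\end{enumerate}
\end{lemma}

\section{Variables outside the *-core}\label{sunfrozen}

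The \emph{incidence graph} of $F$ is the bipartite multigraph on the variables and constraints that has one edge for each position of each constraint. Call a variable $x$ \emph{$T$-acyclic} if the vertices within distance $2T$ of $x$ induce a tree.

\begin{lemma}\label{lunfrozen}
If $x\notin K_T$ and $x$ is $T$-acyclic, then $x$ is not $1$-frozen.
\end{lemma}

\begin{proof}
For $z\notin K_T$, let $t(z)\in\{1,\dots,T\}$ be the least $t$ with $z\notin K_t$. Suppose that $z$ is in the essential position of a constraint $a$. Since $z\notin N(K_{t(z)-1})$, another position of $a$ holds a variable $z_a$ with $t(z_a)<t(z)$; choose one.

Start from $x$. For each variable $z$ reached, and each constraint $a$ in whose essential position it lies, add the path $z,a,z_a$. This builds a connected subgraph $H$ within distance $2T-2$ of $x$. Let $X$ be its set of variables. As $x$ is $T$-acyclic, a constraint $a$ of $H$ meets $X$ only in the two positions of $z$ and $z_a$. For the same reason, any other constraint meets $X$ in at most one position. That position is not essential, or the constraint would be in $H$.

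Flip the variables of $X$ one at a time, in order of increasing $t$. The constraints outside $H$ remain satisfied. In a constraint $a$ of $H$ we first flip $z_a$, whose position is not essential, and later flip $z$. The final pattern differs in one coordinate from the violating pattern obtained by flipping $z$ alone, so it is satisfying by feasibility. We have thus found a $1$-path that changes $x$.
\end{proof}

For fixed $T$, w.h.p.\ all but $o(n)$ variables of $C(\U,n,rn)$ are $T$-acyclic. Indeed, any other variable lies in a connected subgraph of the incidence graph with $j$ vertices and $j$ edges, for some $j\le4T+1$. There are $O(n^j)$ candidates for such a subgraph, and each is present with probability $n^{-j}$. So the expected number of these variables is $O(1)$.

\section{Variables inside the *-core}\label{sfrozen}

\begin{lemma}\label{lfrozen}
Let $r>r_f$, $\beta=\gamma/2$ and $\e\le\gamma/4$. If $(F,\s)$ satisfies (a) and (b) of Lemma~\ref{lcore}, then at least $(\la-\e)n$ variables are $\beta n$-frozen.
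\end{lemma}

\begin{proof}
List the solutions that can be reached from $\s$ by $\beta n$-paths as $\tau_0=\s,\tau_1,\tau_2,\dots$, so that each one after $\tau_0$ is within distance $\beta n$ of an earlier one. Let $U_i$ be the set of variables of $K$ on which $\tau_0,\dots,\tau_i$ all agree. Then $|U_i\setminus U_{i+1}|\le\beta n$. Also $N(U_i)\subseteq U_i$, by \eqref{eforce} and $N(K)=K$.

We show by induction that $|U_i|\ge(\la-\e)n$. For $U_0=K$ this follows from (b). If it holds for $i$, then (a) gives
\[
|K\setminus U_{i+1}|\le2\e n+\beta n\le\gamma n,
\]
so (b) gives it for $i+1$. The variables of the last set $U_i$ are $\beta n$-frozen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
Take $\gamma$ from Lemma~\ref{lcore}, let $\beta=\gamma/2$, and fix any $0<\e\le\gamma/4$. By Lemma~\ref{ltransfer}, w.h.p.\ the instance is satisfiable and the conclusions of Lemma~\ref{lcore} hold for a uniformly random solution. By Section~\ref{sunfrozen}, w.h.p.\ at most $|K_T|+o(n)\le(\la+2\e)n$ variables are $1$-frozen. If $r<r_f$ then $\la=0$, which proves (b). If $r>r_f$, then by Lemma~\ref{lfrozen} w.h.p.\ at least $(\la-\e)n$ variables are $\beta n$-frozen, and these are also $1$-frozen. Since $\e$ is arbitrary and $\beta$ does not depend on it, (a) follows.
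\end{proof}

\section{Further questions}

The argument does not reach densities above $r_p$, where the second moment bound of Appendix~\ref{atransfer} fails. It also uses the symmetry of the constraints, and so does not apply to $k$-SAT. It would be interesting to know whether counting fixed points of $N$ can bound the $o(n)$ exceptional variables of the *-core sharply, as was done by other means for hypergraph colouring in \cite{ag}.

\appendix

\section{Proof of the transfer lemma}\label{atransfer}

Put $\bar Z_m=2^n\prod_{a\le m}(1-u_{\vp_a})$ and $\bar Z=\bar Z_M$. The \emph{overlap} of two assignments is $\theta(\s,\tau)=\frac1n\sum_x\s(x)\tau(x)$. By the usual entropy bound on binomial coefficients, the proportion of assignments with bias $b$ is at most $e^{-nh(b)}$, and the proportion of pairs with overlap $\theta$ is at most $e^{-nh(\theta)}$. Also $h(\theta)\ge\theta^2/2$. By evenness and continuity, the definition of $r_p$ gives
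\begin{equation}\label{erp}
r_p\,\ex_\vp\ln p_\vp(\theta)\le h(\theta)\qquad\text{for }-1\le\theta\le1.
\end{equation}

\begin{lemma}\label{lfirst}
If $r<r_p$ and $n$ is large, then for every $b$ the expected number of solutions with bias $b$ is at most $\bar Ze^{-nb^2/10}$.
\end{lemma}

\begin{proof}
Let $\Delta_\vp=u_\vp-u_\vp(b)$. This is an even polynomial in $b$ that vanishes at $0$, so $\Delta_\vp=O(b^2)$. Balance-domination says that $\ex_\vp\Delta_\vp\le0$. Pairing each $y\in I_\vp$ with $-y$ and using the AM--GM inequality gives $u_\vp(b)\ge u_\vp(1-b^2)^{k/2}$, so $\Delta_\vp\le ku_\vp b^2/2$. By Observation~\ref{obs},
\[
\ln\frac{1-u_\vp(b)}{1-u_\vp}\le\frac{\Delta_\vp}{1-u_\vp}
=\Delta_\vp+\frac{u_\vp}{1-u_\vp}\,\Delta_\vp\le\Delta_\vp+\frac{u_\vp b^2}2.
\]
The sum of the right side over the $M$ constraints is at most $(r\,\ex_\vp u_\vp+o(1))nb^2/2$. Parseval's identity gives $p_\vp(1)=1/(1-u_\vp)\ge e^{u_\vp}$, so \eqref{erp} at $\theta=1$ gives $r\,\ex_\vp u_\vp\le\ln2<0.7$. Hence an assignment with bias $b$ is a solution with probability at most $2^{-n}\bar Ze^{0.4nb^2}$. There are at most $2^ne^{-nb^2/2}$ such assignments.
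\end{proof}

For the next lemma we need the Loomis--Whitney inequality \cite{lw}, in the following form. If $v$ is uniform in $V^k$, and $B_1,\dots,B_k$ are events such that $B_j$ does not depend on $v_j$, then $\pr(B_1\cap\dots\cap B_k)^{k-1}\le\prod_j\pr(B_j)$.

\begin{lemma}\label{lmany}
If $r<r_p$, then w.h.p.\ $F$ has at least $e^{-\sqrt n}\bar Z$ solutions.
\end{lemma}

\begin{proof}
Call $\s$ \emph{balanced} if $|b(\s)|\le1/n$. For a uniform tuple $v$, the mean of $\prod_{i\in Q}\s(v_i)\prod_{i\in Q'}\tau(v_i)$ is $\theta^{|Q\cap Q'|}b(\s)^{|Q\setminus Q'|}b(\tau)^{|Q'\setminus Q|}$, where $\theta=\theta(\s,\tau)$. So for balanced $\s,\tau$ and any $\chi:\{-1,1\}^k\to\{0,1\}$,
\begin{equation}\label{efourier}
\ex_v\,\chi(\s_v)=\chi_\emptyset+O(1/n),\qquad
\ex_v\,\chi(\s_v)\chi(\tau_v)=\sum_Q\chi_Q^2\,\theta^{|Q|}+O(1/n).
\end{equation}
Fix $r'\in(r,r_p)$ and put $c=(1-r'/r_p)/2$. Let $\mathcal B_m$ be the set of balanced assignments that satisfy the first $m$ constraints, and let
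\[
Y_m=\frac{|\mathcal B_m|}{\bar Z_m},\qquad
L_m=2\ln n-\ln Y_m,\qquad
W_m=\frac1{\bar Z_m^2}\sum_{\s,\tau\in\mathcal B_m}e^{cn\,\theta(\s,\tau)^2}.
\]

\emph{Step 1: the second moment.} Each $\vp$ occurs at most $p(\vp)r'n$ times, and $p_\vp(\theta)\ge1$ by symmetry. So \eqref{efourier} and \eqref{erp} give
\[
\ex W_m\le\sum_\theta e^{-nh(\theta)+cn\theta^2}\prod_{a\le m}\bigl(p_{\vp_a}(\theta)+O(1/n)\bigr)
\le O(1)\sum_\theta e^{-2cnh(\theta)+cn\theta^2}=O(n),
\]
where $\theta$ runs over the $n+1$ possible overlaps. By Markov's inequality, w.h.p.\ $W_m\le n^3$ for all $m\le M$.

\emph{Step 2: adding one constraint.} Condition on the first $m$ constraints, and suppose that $Y_m>0$ and $W_m\le n^3$. Write $\avg{\cdot}$ for an average over independent uniform $\s,\tau\in\mathcal B_m$. Jensen's inequality gives $Y_m^2e^{cn\avg{\theta^2}}\le n^3$, that is,
\[
cn\avg{\theta^2}+\ln n\le2L_m.
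\]
In particular $L_m\ge1$. If $\chi$ is symmetric, then $\chi_Q=0$ for $|Q|=1$, so \eqref{efourier} gives
\begin{equation}\label{evar}
\ex_v\bigl(\avg{\chi(\s_v)}-\chi_\emptyset\bigr)^2=O\bigl(\avg{\theta^2}+1/n\bigr)=O(L_m/n).
\end{equation}
Let the next constraint be $(\vp,v)$, and let $R=Y_{m+1}/Y_m=\avg{\vp(\s_v)}/(1-u_\vp)$, which lies in $[0,4/3]$. We claim that
\begin{equation}\label{eR}
\ex_v(1-R)=O\Bigl(\frac1n\Bigr),\qquad
\ex_v(1-R)^2=O\Bigl(\frac{L_m}n\Bigr),\qquad
\pr_v\Bigl(R<\frac14\Bigr)=O\Bigl(\frac{L_m^2}{n^{k/(k-1)}}\Bigr).
\end{equation}
The first two bounds are \eqref{efourier} and \eqref{evar} with $\chi=\vp$.

For the third, let $\chi^j(y)=1$ if $y$ agrees with some member of $I_\vp$ outside coordinate $j$, and let $\chi^j(y)=0$ otherwise. This function is symmetric, does not depend on $y_j$, and has mean at most $2u_\vp\le1/2$. Let $B_j$ be the event that $\avg{\chi^j(\s_v)}>3/4$. It does not depend on $v_j$, and $\pr_v(B_j)=O(L_m/n)$ by \eqref{evar} and Chebyshev's inequality. As $\chi^j\ge1-\vp$, the event $R<1/4$ implies every $B_j$. By the Loomis--Whitney inequality its probability is $O((L_m/n)^{k/(k-1)})$. Since $L_m\ge1$, this proves \eqref{eR}.

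\emph{Step 3: induction.} Let $\mathcal G_m$ be the event that $W_j\le n^3$ for all $j\le m$ and $Y_{j+1}\ge Y_j/4$ for all $j<m$. Step 2 applies whenever $\mathcal G_m$ holds. Let $\nu_m=\ex(L_m^2\mathbf 1_{\mathcal G_m})$. Since $1/(n+1)\le Y_0\le1$, we have $\nu_0=O(\ln^2n)$.

By Taylor's theorem, there is an absolute constant $C\ge1$ such that for $L\ge1$ and $1/4\le R\le4/3$,
\[
(L-\ln R)^2\le L^2+2L(1-R)+CL(1-R)^2.
\]
The right side is at least $(L+1-R)^2\ge0$ for every real $R$. As $L_{m+1}=L_m-\ln R$, the right side with $L=L_m$ bounds $L_{m+1}^2\mathbf 1_{\mathcal G_{m+1}}$ everywhere on $\mathcal G_m$. Taking expectations and using \eqref{eR} gives $\nu_{m+1}\le(1+O(1/n))\nu_m$. So $\nu_m=O(\ln^2n)$ uniformly for $m\le M$.

By Step 1 and the last bound in \eqref{eR}, the probability that $\mathcal G_M$ fails is at most
\[
o(1)+O\bigl(n^{-k/(k-1)}\bigr)\sum_{m<M}\nu_m=o(1).
\]
The probability that $\mathcal G_M$ holds and $L_M>\sqrt n$ is at most $\nu_M/n=o(1)$. So w.h.p.\ $Y_M\ge e^{-\sqrt n}$.
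\end{proof}

\begin{proof}[Proof of Lemma~\ref{ltransfer}]
Let $X$ count the solutions $\s$ for which $(F,\s)$ fails $\mathcal E$. Sum the bound of Lemma~\ref{lfirst} over the $n+1$ possible biases, using the hypothesis on $\mathcal E$ when $|b|\le n^{-1/8}$. This gives
\[
\ex X\le(n+1)\bar Z\bigl(e^{-\Omega(n)}+e^{-n^{3/4}/10}\bigr)=o\bigl(e^{-\sqrt n}\bar Z\bigr).
\]
By Lemma~\ref{lmany} and Markov's inequality, w.h.p.\ $F$ has solutions and $X$ is a vanishing proportion of them.
\end{proof}

\section{Proof of the *-core lemma}\label{acore}

Fix a nearly balanced $\s$ and draw $F$ from $P_\s$. Let $\La^+$ and $\La^-$ be the sets of variables to which $\s$ gives the values $+1$ and $-1$. For $A\subseteq V$, let $\lo(A)$ and $\hi(A)$ be the smaller and the larger of the two densities $|A\cap\La^s|/|\La^s|$, $s=\pm$. Call a pair of sets $(A,B)$ \emph{$\delta$-accurate} if
\[
\lo(B)\ge f(\lo(A))-\delta\qquad\text{and}\qquad\hi(B)\le f(\hi(A))+\delta.
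\]

We use McDiarmid's inequality \cite{mcd}. It states that if $X$ is a function of $M$ independent inputs, and changing one input changes $X$ by at most $1$, then $\pr(|X-\ex X|\ge t)\le2e^{-2t^2/M}$.

\begin{lemma}\label{lone}
For every $\delta>0$ there is $c>0$ such that, for large $n$ and every fixed $A\subseteq V$, the pair $(A,N(A))$ is $\delta$-accurate with probability at least $1-e^{-cn}$.
\end{lemma}

\begin{proof}
The constraints are independent. One with function $\vp$ has each pattern of $S_\vp$ with probability $(1+o(1))/|S_\vp|$. Given the pattern, its variables are independent and uniform in the appropriate classes $\La^\pm$. Fix a variable $x$. By Observation~\ref{obs}, the probability that this constraint puts $x$ into $N(A)$ is
\[
(1+o(1))\,\frac{k|I_\vp|}{2|S_\vp|}\cdot\frac2n\cdot w
\qquad\text{for some }w\in\bigl[\lo(A)^{k-1},\hi(A)^{k-1}\bigr].
\]
These probabilities are $O(1/n)$, and up to $o(1)$ their sum lies between $\alpha\lo(A)^{k-1}$ and $\alpha\hi(A)^{k-1}$. Hence
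\[
f(\lo(A))-o(1)\le\pr(x\in N(A))\le f(\hi(A))+o(1).
\]
Each constraint contributes at most one variable to $N(A)$, so McDiarmid's inequality applies to $|N(A)\cap\La^+|$ and to $|N(A)\cap\La^-|$.
\end{proof}

The key step extends this estimate to two families of sets that depend on $F$.

\begin{lemma}\label{lkey}
For every $\delta>0$ there is $\eta>0$ such that, with probability $1-e^{-\Omega(n)}$:
\begin{enumerate}
\item[(a)] $(K_t(D),N(K_t(D)))$ is $\delta$-accurate for every $t\ge0$ and every $D$ with $|D|\le\eta n$;
\item[(b)] $(A,A)$ is $\delta$-accurate for every $A$ with $N(A)=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a permutation of $V$ that preserves $\La^+$ and $\La^-$. Form $F^\pi$ from $F$ by applying $\pi$ to the variables in all non-essential positions, and leaving the essential positions alone. No pattern changes. So $F\mapsto F^\pi$ permutes the instances that $\s$ satisfies, and
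\begin{equation}\label{erelabel}
N_{F^\pi}(\pi A)=N_F(A)\qquad\text{for all }A\subseteq V.
\end{equation}
Fix an order on $V$. Let $A^*$ consist of the first $|A\cap\La^s|$ variables of $\La^s$, for $s=\pm$, and call such sets \emph{initial}. There are at most $(n+1)^2$ initial sets. Replacing $A$ by $A^*$ changes neither $\lo$ nor $\hi$. Take $c$ from Lemma~\ref{lone}.

(a) Fix $D$. The sets $K_t=K_t(D)$ are nested, so some $\pi$ as above has $\pi K_t=K_t^*$ for all $t$. Choose it by a fixed rule that depends only on the sequence $(K_t)$, and put $F'=F^\pi$. By \eqref{erelabel},
\begin{equation}\label{eorbit}
N_F(K_t)=N_{F'}(K_t^*)\qquad\text{for all }t.
\end{equation}
Since $K_0=V\setminus D$ and $K_{t+1}=N_{F'}(K_t^*)\setminus D$, the instance $F'$ determines every $K_t$. It therefore determines $\pi$, and so $F$. Thus $F\mapsto F'$ is an injection of a finite set into itself, hence a bijection, and $F'$ also has distribution $P_\s$.

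By Lemma~\ref{lone}, with probability at least $1-(n+1)^2e^{-cn}$ the pair $(J,N_{F'}(J))$ is $\delta$-accurate for every initial $J$. By \eqref{eorbit}, this implies (a) for our set $D$. If $\eta$ is small, then there are at most $e^{cn/2}$ choices of $D$, and a union bound completes the proof of (a).

(b) Fix an initial set $J$ for which $(J,J)$ is not $\delta$-accurate. If $A^*=J$, then \eqref{erelabel}, with a fixed $\pi$ taking $A$ to $J$, shows that $N(A)$ and $N(J)$ have the same distribution. Therefore
\[
\sum_{A:\,A^*=J}\pr\bigl(N(A)=A\bigr)=\sum_{A:\,A^*=J}\pr\bigl(N(J)=A\bigr)=\pr\bigl(N(J)^*=J\bigr)\le e^{-cn},
\]
by Lemma~\ref{lone}. Summing over $J$ proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lcore}]
(a) Choose $T$ with $f^T(1)<\la+\e$. Then choose $\delta$ so small that $T$ iterations of $y\mapsto f(y)+\delta$, starting from $1$, also end below $\la+\e$. Lemma~\ref{lkey}(a) with $D=\emptyset$ gives $\hi(K_{t+1})\le f(\hi(K_t))+\delta$ for all $t$. Hence $\hi(K_T)<\la+\e$.

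(b) Take $y_0$ from Observation~\ref{obsf}, and let $\delta_0=(f(y_0)-y_0)/2$. Let $\eta$ be given by Lemma~\ref{lkey} for $\delta_0$, and put $\gamma=\min(\eta,\delta_0/3)$. This does not depend on $\e$. We may assume that $\e<\la-y_0$. Choose $\delta>0$ smaller than the minimum of $f(y)-y$ on $[y_0,\la-\e]$. With probability $1-e^{-\Omega(n)}$, Lemma~\ref{lkey}(a) holds for $\delta_0$ and Lemma~\ref{lkey}(b) holds for $\delta$. Assume that they do.

Given $U$, let $D=K\setminus U$ and $A=\bigcap_tK_t(D)$. As $|\La^\pm|\ge n/3$, deleting $D$ from a set lowers its value of $\lo$ by at most $\delta_0$. So $\lo(K_0(D))\ge1-\delta_0\ge y_0$, and if $\lo(K_t(D))\ge y_0$ then
\[
\lo(K_{t+1}(D))\ge f(y_0)-2\delta_0=y_0.
\]
Hence $\lo(A)\ge y_0$.

By monotonicity, $A\subseteq K\setminus D=U$. So $N(A)\subseteq N(U)\subseteq U$, which is disjoint from $D$. Thus $A=N(A)\setminus D=N(A)$ is a fixed point, and $y=\lo(A)$ satisfies $f(y)-y\le\delta$. This excludes $y\in[y_0,\la-\e]$. Therefore $y>\la-\e$, and $|U|\ge|A|\ge(\la-\e)n$.
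\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. \emph{Proceedings of FOCS}, 2008.

\bibitem{art} D.~Achlioptas and F.~Ricci-Tersenghi. On the solution-space geometry of random constraint satisfaction problems. \emph{Proceedings of STOC}, 2006.

\bibitem{ag} P.~Ayre and C.~Greenhill. Rigid colourings of hypergraphs and contiguity. arXiv:1808.04060.

\bibitem{ckm} A.~Coja-Oghlan, T.~Kapetanopoulos and N.~M\"uller. The replica symmetric phase of random constraint satisfaction problems. arXiv:1802.09311.

\bibitem{clr} O.~Cooley, J.~Lee and J.~B.~Ravelomanana. Warning Propagation: stability and subcriticality. arXiv:2111.15577.

\bibitem{jltv} S.~Janson, T.~{\L}uczak, T.~Turova and T.~Vallier. Bootstrap percolation on the random graph $G_{n,p}$. arXiv:1012.3535.

\bibitem{kmrsz} F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian and L.~Zdeborov\'a. Gibbs states and the set of solutions of random constraint satisfaction problems. \emph{Proc.\ Natl.\ Acad.\ Sci.} 104 (2007), 10318--10323.

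\bibitem{lw} L.~H.~Loomis and H.~Whitney. An inequality related to the isoperimetric inequality. \emph{Bull.\ Amer.\ Math.\ Soc.} 55 (1949), 961--962.

\bibitem{mtbd} S.~Marcus, A.~M.~Turner, G.~Bunin and B.~Derrida. Fixed points of Boolean networks with sparse connections. arXiv:2603.01008.

\bibitem{mcd} C.~McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

\bibitem{mol} M.~Molloy. The freezing threshold for $k$-colourings of a random graph. \emph{Proceedings of STOC}, 2012, 921--930.

\bibitem{mr} M.~Molloy and R.~Restrepo. Frozen variables in random boolean constraint satisfaction problems. arXiv:1209.4829.

\bibitem{mrt} A.~Montanari, R.~Restrepo and P.~Tetali. Reconstruction and clustering in random constraint satisfaction problems. arXiv:0904.2751.

\bibitem{px} W.~Perkins and C.~Xu. Frozen 1-RSB structure of the symmetric Ising perceptron. arXiv:2102.05163.

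\bibitem{st} G.-P.~Scalia-Tomba. Asymptotic final-size distribution for some chain-binomial processes. \emph{Adv.\ Appl.\ Probab.} 17 (1985), 477--495.

\bibitem{sel} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J.\ Appl.\ Probab.} 20 (1983), 390--394.

\bibitem{sem} G.~Semerjian. On the freezing of variables in random constraint satisfaction problems. arXiv:0705.2147.

\bibitem{zak} P.~Zakharov. Threshold existence for random NAE-$k$-SAT and random hypergraph 2-colourability. arXiv:2611.01338.

\end{thebibliography}

\end{document}
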